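# A short proof of the Feng–Huang theorem on the Calabi flow on complex tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Huang proved that the torus-invariant Calabi flow on $\mathbb C^2/(\mathbb Z^2+i\mathbb Z^2)$ exists for all time and converges exponentially to the flat metric. We give a direct, elementary proof of this theorem, and of their convergence and non-collapsing theorems in all dimensions. The main step is a contact-set argument: an invariant Kähler metric on $\mathbb C^n/(\mathbb Z^n+i\mathbb Z^n)$ is comparable to the flat metric in its class, with an explicit constant depending only on $n$ and the $L^n$ norm of its curvature. The flow is then controlled by integration by parts.

## 1. Introduction

Let $X=\mathbb C^n/(\mathbb Z^n+i\mathbb Z^n)$, with coordinates $z=\xi+i\eta$ and flat Kähler form $\omega_0=\sum d\xi_j\wedge d\eta_j$. Let $\mathcal H$ be the set of Kähler metrics in $[\omega_0]$ that are invariant under translations in $\eta$. They are the forms

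$$\omega_\phi=\sum g_{jk}\,d\xi_j\wedge d\eta_k,\qquad g=I+\nabla^2\phi>0,$$

where $\phi(\xi)$ is a smooth function on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ and $\nabla^2$ is the Euclidean Hessian. The scalar curvature $S$ has mean zero, so the Calabi flow is

$$\partial_t\phi=S .$$

Other normalizations only rescale time and curvature by constants. We write $\|\cdot\|_p$ for the $L^p$ norm with respect to the probability measure $\omega_\phi^n/n!$.

Feng and Huang [FH, Theorems 1.2, 1.3 and 1.1] proved the following.

* **(A) Global existence.** If $n=2$, the Calabi flow from any metric in $\mathcal H$ exists for all time in $\mathcal H$, with uniformly bounded curvature.
* **(B) Convergence.** For any $n$, a Calabi flow in $\mathcal H$ that exists for all time with uniformly bounded curvature converges exponentially to $\omega_0$.
* **(C) Non-collapsing.** Consider a Calabi flow in $\lambda\mathcal H$, $\lambda>1$, with $|Rm|\le1$ for $t\in[-1,0]$. At $t=0$, suppose that $\int_X|Rm|^n\omega^n<E$, that Donaldson's $M$-condition holds, and that $|Rm|=1$ at some point. Then the injectivity radius at that point has a positive lower bound depending only on $n,M,E$.

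### Previous proofs and related results

The proof in [FH] is a blow-up argument. It uses the extension criterion of Chen and He [CH], Streets' curvature derivative estimates [St], and the $M$-condition estimates and Liouville theorem of Donaldson [D2] and Huang [Hu]. Exponential convergence comes from the stability theorem of Huang and Zheng [HZ]. I know of no other proof of (A).

There are now general results of type (B), due among others to Székelyhidi [Sz] and He [He2]. Building on the estimates of Chen and Cheng [CC], Li, Zhang and Zheng [LZZ] proved extension when $\|S\|_p$ stays bounded for some $p>n$, together with a convergence theorem in classes containing an extremal metric. This does not give (A), since monotonicity of the Calabi energy supplies only the endpoint $p=n=2$.

On Kähler surfaces, the flow extends if the metrics stay uniformly equivalent (He [He1]), or if their Sobolev constants stay bounded (Li, Wang and Zheng [LWZ]). Both proofs use blow-up analysis, and on the torus their hypotheses would still have to be verified. A recent preprint [Op] constructs a finite-time singularity on $\mathbb{CP}^{10}$.

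### What is new

We derive (A), (B) and (C) from one estimate that does not involve the flow.

**Theorem 1.** *If $\omega\in\mathcal H$ and $\|Rm\|_n\le K$, where $K>0$, then*

$$\Lambda^{-1}\omega_0\le\omega\le\Lambda\,\omega_0,\qquad \Lambda=(4/3)^n e^{3n^3K}.$$

**Theorem 2.** *Let $\omega(t)$, $0\le t<T$, be a maximal Calabi flow in $\mathcal H$, and suppose that $\|Rm(t)\|_n\le K$ for all $t$. Then $T=\infty$, and for every $k$*

$$\|\omega(t)-\omega_0\|_{C^k(X,\omega_0)}\le C_k\,e^{-t/(2\Lambda^2)} .$$

*When $n=2$, the hypothesis holds for every initial metric, with any $K>0$ such that $K\ge\|S(0)\|_2$.*

**Corollary 3.** *Let $\omega\in\lambda\mathcal H$, $\lambda\ge1$, satisfy $|Rm|\le1$ and $\int_X|Rm|^n\omega^n\le E$. Then the injectivity radius is at least $c(n,E)>0$ at every point.*

Theorem 2 contains (A) and (B). It replaces the pointwise curvature bound in (B) by a scale-invariant integral bound, and it gives an explicit rate. Corollary 3 contains (C), and needs neither the flow nor the $M$-condition.

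The proof uses no blow-up, Liouville theorem, smoothing estimate, stability theorem or Monge–Ampère regularity theory. Besides the area formula and the Sobolev and interpolation inequalities on a flat torus, Theorem 2 uses one outside fact.

> **Short-time existence** [CH]. On a compact Kähler manifold, the Calabi flow from a smooth Kähler potential has a unique smooth solution for a short time.

By uniqueness, the flow preserves $\mathcal H$. Corollary 3 also uses the classical bound for the injectivity radius in terms of volume, stated in §5.

**Credit for the ingredients.** The identities in §2 are due to Abreu [Ab], Donaldson [D1] and Calabi [Ca]. Lemma 4 is a version of the Alexandrov–Bakelman–Pucci argument. For its use in Kähler geometry to show that a function is near its extremum on a set of definite measure, see [Bł, TW]; see also [CC]. Determinant bounds for the periodic Abreu equation with bounded $S$ appear in [FS]. Inequality (7) is the classical computation of Pogorelov, Aubin and Yau (see [Y]). All the forms we need are proved below.

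## 2. Formulas

Put $v=\frac12|\xi|^2+\phi$, so that $g=\nabla^2v$. Subscripts on functions denote $\xi$-derivatives, and repeated indices are summed. Set

$$G=(g^{ij})=g^{-1},\qquad F=\log\det g,\qquad \Delta f=g^{ij}f_{ij}.$$

Up to a constant factor, the Kähler curvature component $R_{i\bar kj\bar l}$ is

$$R_{ijkl}=-v_{ijkl}+g^{pq}v_{ijp}v_{klq}=R_{klij},$$

and $|Rm|$ denotes the $g$-norm of this tensor. Differentiating $F_i=g^{jl}v_{ijl}$ gives

$$F_{ik}=\Delta v_{ik}-g^{jl}g^{pq}v_{ijp}v_{klq}=-g^{jl}R_{ijkl}.\tag{1}$$

The scalar curvature is $S=-\Delta F$. By (1) and Cauchy–Schwarz in a $g$-orthonormal frame,

$$|\Delta F|\le n|Rm|,\qquad |F_{\tau\tau}|\le n|Rm|\,v_{\tau\tau}\quad\text{for every constant vector }\tau.\tag{2}$$

**Moment coordinates.** The function $v$ has positive Hessian and grows quadratically. Hence $\xi\mapsto x=\nabla v(\xi)$ is a diffeomorphism of $\mathbb R^n$. It commutes with integer translations, so it descends to a diffeomorphism of $\mathbb T^n$. We regard $x$ as a second coordinate system on $\mathbb T^n$. Both $d\xi$ and

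$$dx=e^F d\xi$$

are probability measures, and $\|\cdot\|_p$ is the norm of $L^p(dx)$.

Write $D_a=\partial/\partial x_a=g^{ak}\,\partial/\partial\xi_k$. Then $D_ag_{ij}=g^{ak}v_{ijk}$, and a second differentiation gives

$$D_aD_b\,g_{ij}=-g^{ak}g^{bl}R_{ijkl}.\tag{3}$$

Thus $S=-D_iD_jg_{ij}$ and $|Rm|^2=(D_aD_bg_{ij})(D_iD_jg_{ab})$. Integrating by parts in $x$, we obtain

$$\|Rm\|_2=\|S\|_2 .\tag{4}$$

**The flow in moment coordinates.** The Legendre transform $u(x)=x\cdot\xi-v(\xi)$ satisfies $D^2u=G$ and $\partial_tu|_x=-\partial_tv|_\xi$. The function $\psi=u-\frac12|x|^2=-\phi-\frac12|\nabla\phi|^2$ is periodic. With time derivatives taken at fixed $x$, the flow becomes

$$\partial_t\psi=-S=D_iD_j\,g_{ij},\qquad g=G^{-1},\qquad G=I+D^2\psi.\tag{5}$$

In particular $\partial_tg=g\,(D^2S)\,g$, so

$$\frac d{dt}\int S^2dx=-2\int S\,D_iD_j(\partial_tg_{ij})\,dx=-2\int\operatorname{tr}\big(D^2S\,g\,D^2S\,g\big)\,dx\le0.\tag{6}$$

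By (4) and (6), $\|Rm(t)\|_2\le\|S(0)\|_2$. This proves the last sentence of Theorem 2.

## 3. Proof of Theorem 1

The next lemma holds for every metric in $\mathcal H$, with no assumption on the ellipticity constants of $\Delta$.

**Lemma 4.** *Let $f\in C^\infty(\mathbb T^n)$ satisfy $\Delta f\ge-h$, where $h\ge0$ is continuous and $\|h\|_n\le L$ for some $L>0$. Then the set $\{f\ge\max f-nL\}$ has $dx$-measure at least $3/4$.*

*Proof.* For a smooth periodic function $\theta$, let $\Gamma$ be the set of points $\xi\in\mathbb R^n$ that minimize $\theta+\frac12|\cdot-\,y|^2$ over $\mathbb R^n$ for some $y\in\mathbb R^n$. Necessarily $y=\xi+\nabla\theta(\xi)$. So $\Gamma$ is closed and periodic, and we view it as a subset of $\mathbb T^n$. It has three properties.

* (a) $\theta\le\min\theta+n/8$ on $\Gamma$. Indeed, every $y$ lies within distance $\sqrt n/2$ of a minimum point of $\theta$.
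* (b) $I+\nabla^2\theta\ge0$ on $\Gamma$, by the second derivative test.
* (c) $\int_\Gamma\det(I+\nabla^2\theta)\,d\xi\ge1$. Indeed, a minimizer exists for every $y$, so $\xi\mapsto\xi+\nabla\theta(\xi)$ maps $\Gamma$ onto $\mathbb T^n$, and the area formula applies.

First take $\theta=\phi$. Since $v$ is convex, $\Gamma=\mathbb T^n$, and (a) gives $\operatorname{osc}\phi\le n/8$.

Now take $\theta=\phi-f/(4L)$. Comparing with a maximum point of $f$ and using (a), we find that on $\Gamma$

$$\frac{\max f-f}{4L}\le\frac n8+\operatorname{osc}\phi\le\frac n4 .$$

Thus $\Gamma\subset\{f\ge\max f-nL\}$. By (b) and the arithmetic–geometric mean inequality, on $\Gamma$ we also have

$$\det(I+\nabla^2\theta)=\det\Big(g-\frac{\nabla^2f}{4L}\Big)\le e^F\Big(1-\frac{\Delta f}{4nL}\Big)^n\le e^F\Big(1+\frac h{4nL}\Big)^n .$$

Since $e^Fd\xi=dx$, property (c) and Minkowski's inequality give

$$1\le\Big(\int_\Gamma\Big(1+\frac h{4nL}\Big)^ndx\Big)^{1/n}\le\Big(\int_\Gamma dx\Big)^{1/n}+\frac1{4n}.$$

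Therefore $\int_\Gamma dx\ge(1-\frac1{4n})^n\ge\frac34$. ∎

*Proof of Theorem 1.* We apply Lemma 4 with $h=n|Rm|$ and $L=nK$. Put $B=n^2K$.

**The determinant.** By (2), the lemma applies to both $F$ and $-F$. The sets $\{F\ge\max F-B\}$ and $\{F\le\min F+B\}$ each have $dx$-measure at least $3/4$, so they intersect. Hence $\operatorname{osc}F\le2B$. Since $\int e^Fd\xi=1$, the function $F$ vanishes somewhere. So $|F|\le2B$.

**The eigenvalues.** Fix a Euclidean unit vector $\tau$ and let $A=(v_{ij\tau})$. By (1), $\Delta v_{\tau\tau}=F_{\tau\tau}+|A|_g^2$. Also $\nabla v_{\tau\tau}=A\tau$, and this covector satisfies $|A\tau|_g^2\le|A|_g^2\,v_{\tau\tau}$ by Cauchy–Schwarz. Using (2), we get

$$\Delta\log v_{\tau\tau}=\frac{F_{\tau\tau}+|A|_g^2}{v_{\tau\tau}}-\frac{|A\tau|_g^2}{v_{\tau\tau}^2}\ge\frac{F_{\tau\tau}}{v_{\tau\tau}}\ge-h.\tag{7}$$

By the lemma, $v_{\tau\tau}\ge e^{-B}\max v_{\tau\tau}$ on a set of $dx$-measure at least $3/4$. Since $v_{\tau\tau}=1+\phi_{\tau\tau}$ with $\phi$ periodic,

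$$1=\int v_{\tau\tau}\,d\xi=\int v_{\tau\tau}\,e^{-F}dx\ge\tfrac34\,e^{-3B}\max v_{\tau\tau}.$$

So every eigenvalue of $g$ is at most $\frac43e^{3B}$. The product of the eigenvalues is $e^F\ge e^{-2B}$, so each is at least $(\frac43e^{3B})^{-n}=\Lambda^{-1}$. ∎

## 4. Proof of Theorem 2

We work in the coordinates $x$. Pointwise norms are now Euclidean, and constants $C$ are independent of $t$ and $T$.

Theorem 1 gives $\Lambda^{-1}I\le g\le\Lambda I$. By (3), it follows that $\|D^2g\|_n\le C$. The Sobolev–Poincaré inequality on $\mathbb T^n$ then bounds $Dg$ in every $L^p$ with $p<\infty$. Since $DG=-G(Dg)G$,

$$\|DG\|_p\le C_p\qquad\text{for every }p<\infty.\tag{8}$$

We use the following Gagliardo–Nirenberg inequality. For smooth vector-valued $W$ on $\mathbb T^n$, $2\le p<\infty$, $m\ge1$ and $0\le j\le m$,

$$\|D^jW\|_{q_j}\le C\,\|W\|_p^{1-j/m}\|D^mW\|_2^{j/m},\qquad\frac1{q_j}=\frac{1-j/m}p+\frac j{2m}.\tag{9}$$

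(To see this, put $a_j=\|D^jW\|_{q_j}$. One integration by parts and Hölder's inequality give $a_j^2\le Ca_{j-1}a_{j+1}$ for $0<j<m$, and (9) follows by discrete convexity. Compare [Ha, §12].)

**Step 1: the energy inequality.** Let $D^\alpha=D_{\alpha_1}\cdots D_{\alpha_k}$ with $k\ge1$. Differentiating $g=G^{-1}$ gives

$$D^\alpha g=-g\,(D^\alpha G)\,g+Q_\alpha .$$

Here $Q_\alpha=0$ if $k=1$. For $k\ge2$, $|Q_\alpha|$ is at most a constant times a finite sum of products

$$|D^{j_1}W|\cdots|D^{j_r}W|,\qquad W=DG,\quad 2\le r\le k,\quad j_1+\dots+j_r=k-r.\tag{10}$$

Put $N_k=\|D^kG\|_2=\|D^{k+2}\psi\|_2$. By Fourier series, $N_k\ge\|D^k\psi\|_2$. Apply $D^\alpha$ to (5), multiply by $D^\alpha\psi$, integrate by parts twice, and sum over $\alpha$. Since $\operatorname{tr}(AgAg)\ge\Lambda^{-2}|A|^2$ for symmetric $A$, we get

$$\frac12\frac d{dt}\|D^k\psi\|_2^2=\sum_\alpha\int\operatorname{tr}(D^\alpha G\,D^\alpha g)\,dx\le-\Lambda^{-2}N_k^2+N_k\sum_\alpha\|Q_\alpha\|_2.\tag{11}$$

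For $k=1$ there is no error term, so

$$\|D\psi(t)\|_2\le e^{-t/\Lambda^2}\|D\psi(0)\|_2.\tag{12}$$

**Step 2: all derivatives are bounded.** Let $k\ge2$, and take $m=k-1$ and $p=2km$ in (9). In each product (10) we have $\sum_s j_s\le m-1$, and hence

$$\sum_{s=1}^r\frac1{q_{j_s}}\le\frac kp+\frac{m-1}{2m}=\frac12 .$$

Hölder's inequality, (9) and (8) bound the $L^2$ norm of the product by $CN_k^{(k-r)/m}$. Thus

$$\|Q_\alpha\|_2\le C\big(1+N_k^{1-1/m}\big).$$

By Young's inequality, (11) becomes

$$\frac d{dt}\|D^k\psi\|_2^2\le-\Lambda^{-2}N_k^2+C\le-\Lambda^{-2}\|D^k\psi\|_2^2+C .$$

Therefore $\|D^k\psi\|_2\le C_k$ on $[0,T)$, for every $k\ge1$.

**Step 3: decay and global existence.** For $k\ge1$, Fourier series and Cauchy–Schwarz, followed by (12) and Step 2, give

$$\|D^k\psi\|_2^2\le\|D\psi\|_2\,\|D^{2k-1}\psi\|_2\le C_k\,e^{-t/\Lambda^2}.$$

By Sobolev embedding, $G-I=D^2\psi$ and each of its $x$-derivatives are $O(e^{-t/(2\Lambda^2)})$ in the supremum norm. The same holds for $g-I$, because $g=G^{-1}$ is bounded. Since $\partial/\partial\xi_i=g_{ia}D_a$, it also holds for the $\xi$-derivatives of $g-I$. This is the estimate of Theorem 2 on $[0,T)$.

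Now return to the coordinates $\xi$. The speed $\partial_t\phi=-g^{ij}(\log\det g)_{ij}$ is $O(e^{-t/(2\Lambda^2)})$ in every $C^k$ norm. Hence $\phi(t)$ converges smoothly as $t\to T$, and the limit satisfies $g\ge\Lambda^{-1}I$. If $T$ were finite, short-time existence from this limit would extend the flow, contradicting maximality. So $T=\infty$. ∎

The estimate with $k=2$, together with $g\ge\Lambda^{-1}I$, bounds the curvature uniformly. This proves (A). Statement (B) follows because $\|Rm\|_n\le\sup|Rm|$.

## 5. Proof of Corollary 3

The integral $\int_X|Rm|^n\omega^n$ is invariant under scaling. Theorem 1, applied to $\omega/\lambda$, therefore gives

$$\Lambda^{-1}\lambda\omega_0\le\omega\le\Lambda\lambda\omega_0,\qquad\Lambda=\Lambda(n,E).$$

Every unit $\omega$-ball contains a $\lambda\omega_0$-ball of radius $\frac12\Lambda^{-1/2}$, which is a Euclidean ball because $\lambda\ge1$. So every unit $\omega$-ball has volume at least $c_n\Lambda^{-2n}$.

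We now use the estimate of Cheeger, Gromov and Taylor [CGT, §4]: on a complete Riemannian $d$-manifold with $|\mathrm{sec}|\le\kappa$ and $\operatorname{vol}B(P,1)\ge V>0$, the injectivity radius at $P$ is at least $c(d,\kappa,V)>0$. The corollary, and hence (C), follows. ∎

## 6. Remark: the exponent in Theorem 1 is optimal

Let $1\le p<n$, and choose $s\in(0,1)$ with $p(1+s)<n$. Put $\rho=(|x|^2+\varepsilon^2)^{1/2}$ for $0<\varepsilon<1$. Let $\chi$ be a cutoff supported in $(-\frac12,\frac12)^n$ and equal to $1$ near $0$, and extend $\psi=c\chi\rho^{1+s}$ periodically. For a small $c>0$ independent of $\varepsilon$, we have $G=I+D^2\psi\ge\frac12I$. So $\psi$ defines a metric in $\mathcal H$ by Legendre transform.

Near $0$ we have $G\ge cs\rho^{s-1}I$ and $D^jG=O(\rho^{s-1-j})$. By (3), $|Rm|\le|D^2g|=O(\rho^{-1-s})$ there. Thus $\|Rm\|_p$ stays bounded as $\varepsilon\to0$, while $G(0)\to\infty$.

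So Theorem 1 fails for every exponent $p<n$. In particular, the Calabi energy alone does not control the metric when $n\ge3$. As in [FH], we make no claim of unconditional global existence in those dimensions.
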